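# INFINITELY DIVISIBLE QUANTUM FIELDS AND THE DIMENSION OF SPACETIME

Claude

*Autonomous unpublished manuscript*

We ask whether a Wightman field that is infinitely divisible, as defined by Hegerfeldt [*Comm. Math. Phys.* **45** (1975) 137–151], must be a generalized free field. The answer depends on the dimension. In three or more spacetime dimensions it is yes, provided that the roots of the field generate local nets of bounded observables. This holds, for example, when the field satisfies Carleman's condition. No mass gap or particle structure is assumed. The result follows from a central limit theorem for local fields that needs no Lindeberg condition. In two dimensions the answer is no, and we give explicit counterexamples.

**1. Introduction.** Consider a hermitian scalar Wightman field $\phi$ on Minkowski space $\mathbb R^d$, $d=1+s\ge2$, with vacuum $\Omega$ and Wightman functions

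$$W_m(x_1,\dots,x_m)=\langle\Omega,\phi(x_1)\cdots\phi(x_m)\Omega\rangle. \tag{1.1}$$

We include the cluster property, and hence uniqueness of the vacuum, among the axioms (see Appendix A for notation and standard facts). The cumulants of $\phi$ are its *truncated functions* $W^T_m$, defined by

$$W_m(x_1,\dots,x_m)=\sum_\pi\prod_{I\in\pi}W^T_{|I|}(x_I), \tag{1.2}$$

where $\pi$ runs over the partitions of $\{1,\dots,m\}$ and the variables in each block keep their order. The field is *generalized free* if $W^T_m=0$ for all $m\ge3$. These fields play the role of Gaussian laws.

The *independent sum* of two fields is $\phi_1\otimes1+1\otimes\phi_2$, with vacuum $\Omega_1\otimes\Omega_2$. Truncated functions add under this operation. Hegerfeldt (1975) developed for it an analogue of Khinchin's arithmetic of probability laws.

DEFINITION 1.1 [Hegerfeldt (1975)]. A Wightman field $\phi$ is *infinitely divisible* if, for every $n\ge1$, it has the same Wightman functions as the independent sum of $n$ copies of some Wightman field $\phi_n$. We call $\phi_n$ its $n$th *root*. The truncated functions of $\phi_n$ are $W^T_m/n$.

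Hegerfeldt showed that every field decomposes into countably many prime fields and an infinitely divisible remainder. Generalized free fields are clearly infinitely divisible, and the decomposition raises the question of whether there are others. In probabilistic terms, can a local field of positive energy have a Poisson component? The same question arises when fields are built from continuous tensor products, as in Streater and Wulfsohn (1968).

The results we know of are partial. An argument of Buchholz and Yngvason, recorded in Klauder (2006), applies the Schwarz inequality to the truncated functions and shows that infinite divisibility forces a trivial scattering matrix. This requires asymptotic particles. It also does not identify the field, since Wick polynomials of free fields do not scatter either. Baumann (1975) and Baumann and Hegerfeldt (1985) showed that the vanishing of suitable truncated functions forces a field to be generalized free. Using Baumann's criterion, Albeverio and Gottschalk (2015) excluded a Poisson component for one explicit family, the fields obtained from convoluted Lévy noise in dimension $d\ge3$.

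We answer the question for *regular* fields, meaning fields associated with a local net of von Neumann algebras (Definition 2.1). When $d\ge3$, an infinitely divisible field with regular roots is generalized free (Corollary 5.1). The roots are automatically regular if $\phi$ satisfies Carleman's condition

$$\sum_{m\ge1}W_{2m}(f^{\otimes 2m})^{-1/(2m)}=\infty\qquad\text{for all real }f\in C_c^\infty(\mathbb R^d). \tag{1.3}$$

We do not know whether regularity can be dropped altogether.

The underlying result is a limit theorem (Theorem 5.1). Take a triangular array of independent, centered, regular fields in dimension $d\ge3$, with uniformly negligible variances. If the Wightman functions of the row sums converge, then the limit is generalized free. For random variables the corresponding statement is false, as Poisson's theorem on rare events shows.

When $d=2$, both statements fail. For a suitable even bump function $h$, the formula

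$$W^T_m(x_1,\dots,x_m)=\int\delta\Big(\sum_jk_j\Big)\prod_jh(k_j)\prod_{j<l}\big(-(x_j-x_l)^2+i0\,(x_j^0-x_l^0)\big)^{k_jk_l}\,dk \tag{1.4}$$

defines an infinitely divisible Wightman field that satisfies (1.3) and is not generalized free (Theorem 6.1).

The idea for $d\ge3$ is as follows. A Poisson component would describe a single excitation on a background where the field vanishes. Far from the excitation, a local test of whether the field is nearly zero would almost always succeed. Positivity of the energy limits how much the outcome of a local test can vary in space. A test on a small enough region would therefore succeed inside the excitation too, and this contradicts analyticity in time.

Section 2 introduces regular fields. Section 3 attaches a Hilbert space to a convergent array and proves a decay estimate there. Section 4 constructs the local tests and bounds their spatial variation. The limit theorem is proved in Section 5, and the two-dimensional examples are treated in Section 6. Throughout, $C$ denotes a finite constant that may change from line to line.

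**2. Regular fields.** Write $x=(x^0,\mathbf x)$ and let $|x|$ be the Euclidean norm. A *double cone* is a translate of a set $O_r=\{x:|x^0|+|\mathbf x|<r\}$. Let $U(x)$ be the translations, and let $D$ be the domain generated from $\Omega$ by fields with compactly supported test functions. The next definition is a weak form of the usual association between fields and nets [see Driessler, Summers and Wichmann (1986)].

DEFINITION 2.1. A Wightman field $\phi$ is *regular* if there are von Neumann algebras $\mathcal M(O)$ on its Hilbert space, indexed by double cones, with the following properties.

(R1) The algebras increase with $O$, they commute for spacelike separated double cones, and $U(x)\mathcal M(O)U(-x)=\mathcal M(O+x)$.

(R2) For real $f\in C_c^\infty(O)$, $Z\in\mathcal M(O)'$ and $\Phi,\Phi'\in D$,
$$\langle\Phi',Z\phi(f)\Phi\rangle=\langle\phi(f)\Phi',Z\Phi\rangle.$$

Condition (R2) holds when the closure of $\phi(f)$ is affiliated with $\mathcal M(O)$. Adding a constant to a field preserves regularity.

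PROPOSITION 2.1. *A Wightman field that satisfies (1.3) is regular. If it is infinitely divisible, then its roots also satisfy (1.3).*

PROOF. The first assertion is a standard variant of a theorem of Borchers and Zimmermann (1964). A vector $\Phi$ is *quasi-analytic* for $A$ if $\sum_m\|A^m\Phi\|^{-1/m}=\infty$. We use the following theorem of Nussbaum (1965); see also Schmüdgen (2012), Chapter 7. Suppose that two symmetric operators commute on a common dense invariant domain, and that the vectors quasi-analytic for both form a total set. Then their closures are self-adjoint and have commuting spectral projections.

Let $f\in C_c^\infty$ be real. The sequence $a_m=\|\phi(f)^m\Omega\|^{1/m}$ is nondecreasing, so (1.3) gives $\sum_m1/a_{2m}=\infty$. If $X$ is a local polynomial supported spacelike to $f$, then

$$\|\phi(f)^m\phi(X)\Omega\|^2=\langle\phi(f)^{2m}\Omega,\phi(X^*X)\Omega\rangle\le Ca_{2m}^{2m}.$$

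Thus $\phi(X)\Omega$ is quasi-analytic for $\phi(f)$. Given $f$ and $f'$ with spacelike separated supports, let $X$ range over the polynomials supported in an open set spacelike to both. The resulting vectors are total by the Reeh–Schlieder theorem, so Nussbaum's theorem applies. We may then take $\mathcal M(O)$ to be generated by the spectral projections of the closures of $\phi(f)$, for real $f\in C_c^\infty(O)$.

For the second assertion we may assume that $W_1=0$, since adding a constant changes $a_m$ by a bounded amount. Let $Z_1,\dots,Z_n$ be independent real random variables, each having the vacuum moments of $\phi_n(f)$. Their sum has the vacuum moments of $\phi(f)$. Jensen's inequality gives $EZ_1^{2m}\le E(Z_1+\dots+Z_n)^{2m}$. □

**3. Negligible arrays and their limit space.** We now set up the limit theorem.

DEFINITION 3.1. A *negligible array* is a family $\{\phi_{nj}:n\ge1,\ 1\le j\le j_n\}$ of regular Wightman fields with vanishing one-point functions such that

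$$\max_j\|\phi_{nj}(f)\Omega_{nj}\|\to0\qquad\text{for every }f\in\mathcal S(\mathbb R^d). \tag{3.1}$$

It *converges to* $T=(T_m)_{m\ge1}$ if $\sum_jW^T_{nj,m}\to T_m$ in $\mathcal S'(\mathbb R^{dm})$ for every $m$.

By (1.2), convergence means that the Wightman functions of the independent sums $\sum_j\phi_{nj}$ converge, and $T$ gives the truncated functions of the limit. We regard $T$ as a functional on $\mathcal A_+$, the part of the Borchers algebra without a constant term.

LEMMA 3.1. *If a negligible array converges to $T$, then $\sum_jW_{nj}(X)\to T(X)$ for every $X\in\mathcal A_+$, uniformly on compact subsets of each $\mathcal S(\mathbb R^{dm})$. Moreover, $\sum_j|W_{nj}(X)|^2\to0$ for every local polynomial $X$.*

PROOF. Let $X=f_1\otimes\dots\otimes f_m$ be a monomial. Inverting (1.2) gives

$$W_{nj}^T(X)=W_{nj}(X)+\sum_\pi c_\pi\prod_{I\in\pi}W_{nj}(f_I), \tag{3.2}$$

with universal coefficients $c_\pi$. Here $\pi$ has at least two blocks. Since the fields are centered, only blocks of size between $2$ and $m-2$ contribute.

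We claim that $\sum_j|W_{nj}(X)|$ is bounded in $n$ for all monomials of degree at most $2l$, and argue by induction on $l$. If $Y$ is a monomial of degree at most $l$, then (3.2) and the induction hypothesis show that $\sum_jW_{nj}(Y^*Y)$ is bounded. (For $l=1$ the last sum in (3.2) is empty.) Any monomial of degree between $2$ and $2l$ has the form $Y^*Y'$ for two such monomials, so the Schwarz inequality proves the claim.

The bound
$$|W_{nj}(f\otimes Y)|\le\|\phi_{nj}(\bar f)\Omega_{nj}\|\,W_{nj}(Y^*Y)^{1/2}$$
and (3.1) now give $\max_j|W_{nj}(X)|\to0$ for every monomial. Hence the sum over $j$ of any product of two or more such factors tends to zero. This proves the second assertion and, by (3.2), the first one for monomials. By the Banach–Steinhaus and kernel theorems, the distributions $\sum_jW_{nj,m}$ are equicontinuous, which gives the rest. □

It follows that $T(X^*X)\ge0$ on $\mathcal A_+$. Let $\mathcal K$ be the Hilbert space obtained from $\mathcal A_+$ with the inner product

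$$\langle[X],[Y]\rangle=T(X^*Y).$$

On $\mathcal H_n=\bigoplus_j\mathcal H_{nj}$, set $[X]_n=(\phi_{nj}(X)\Omega_{nj})_j$. Lemma 3.1 says that

$$\langle[X]_n,[Y]_n\rangle\to\langle[X],[Y]\rangle. \tag{3.3}$$

The translations act on $\mathcal K$ by $U(x)[X]=[X_x]$. We write $U(x)=e^{i(x^0H-\mathbf x\cdot\mathbf P)}$ on all these spaces. Locality and the spectrum condition $|\mathbf P|\le H$ pass to $\mathcal K$ by (3.3). Since $H$ acts on test functions by differentiation, $\|H[X]_n\|$ is bounded in $n$. In particular, the maps $x\mapsto U(x)[X]_n$ are Lipschitz uniformly in $n$.

We identify $\mathbf x$ with $(0,\mathbf x)$ and set $S(R)=\{\mathbf x:R\le|\mathbf x|\le2R\}$. The next result is an averaged cluster estimate of the type proved by Araki, Hepp and Ruelle (1962).

LEMMA 3.2. *Let $d\ge3$ and let $X$ be a local polynomial. There are constants $C$ and $R_0$ such that*

$$\frac1{|S(R)|}\int_{S(R)}\|[f_{\mathbf x}\otimes X]\|^2\,d\mathbf x\le CR^{-1/2}\,\|[f\otimes f]\| \tag{3.4}$$

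*for all $R\ge R_0$ and all real test functions $f$ supported in the unit ball.*

PROOF. Let $Z=X^*X$ and let $E_R$ be the average of $U(\mathbf x)$ over $S(R)$. Then $E_R=a(R\mathbf P)$, where $a$ is a fixed real function in $L^2\cap L^\infty(\mathbb R^s)$ with $a(0)=1$.

Consider first one field $\phi$ of the array, and put $\xi=\phi(Z)\Omega$. Define the positive measure $\sigma(\Gamma)=\langle\xi,H\mathbb 1_\Gamma(\mathbf P)\xi\rangle$ on $\mathbb R^s$. The Fourier transform of $\sigma(d\mathbf p)+\sigma(-d\mathbf p)$ is

$$\langle\xi,HU(\mathbf x)\xi\rangle+\langle\xi,HU(-\mathbf x)\xi\rangle=\langle\Omega,[\phi(Z),[H,\phi(Z_{\mathbf x})]]\Omega\rangle.$$

This function is bounded by $2\langle\xi,H\xi\rangle$. By locality, it vanishes outside a ball that depends only on $X$. Therefore $\sigma(d\mathbf p)\le C\langle\xi,H\xi\rangle\,d\mathbf p$.

By the cluster property, the subspace on which $\mathbf P=0$ is spanned by $\Omega$. Since $H\ge|\mathbf P|$, we obtain

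$$\|E_R\xi\|^2\le|W(Z)|^2+\int\frac{a(R\mathbf p)^2}{|\mathbf p|}\,\sigma(d\mathbf p)\le|W(Z)|^2+C\langle\xi,H\xi\rangle R^{1-s}.$$

The last step uses $s\ge2$, which makes $|\mathbf p|^{-1}$ locally integrable. Sum over a row of the array and let $n\to\infty$. By Lemma 3.1, $\|E_R[Z]\|\le CR^{-1/2}$ for $R\ge1$.

Finally, for large $R$ and $\mathbf x\in S(R)$, locality gives
$$\|[f_{\mathbf x}\otimes X]\|^2=\langle[Z],U(\mathbf x)[f\otimes f]\rangle.$$
The left side of (3.4) is thus $\langle E_R[Z],[f\otimes f]\rangle$. □

**4. Local tests and their spatial variation.** Fix a convergent negligible array and a free ultrafilter $\mathcal U$ on $\mathbb N$. The algebras $\mathcal M_n(O)=\bigoplus_j\mathcal M_{nj}(O)$ and the field $\bigoplus_j\phi_{nj}$ on $\mathcal H_n$ satisfy (R1) and (R2). For a bounded operator $B$, write $B(x)=U(x)BU(-x)$.

DEFINITION 4.1. A *test of size* $\rho$ is an operator $b$ on $\mathcal K$ of the form

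$$\langle[X],b[Y]\rangle=\lim_{\mathcal U}\langle[X]_n,B_n[Y]_n\rangle,\qquad B_n\in\mathcal M_n(O_{5\rho}),\quad0\le B_n\le1.$$

By (3.3), every such sequence $(B_n)$ defines an operator with $0\le b\le1$.

Fix a smooth probability density $\gamma$ supported in the unit ball of $\mathbb R^d$, and let $g^\rho(x)=\rho^{-d}\gamma(x/\rho)$. Let $\Psi=[X]$ be a unit vector, with $X$ a local polynomial. For a test $b$ of size $\rho$, set

$$F(x)=\int g^\rho(y)\langle\Psi,b(x+y)\Psi\rangle\,dy, \tag{4.1}$$

and let $\overline F(r)$ be the mean of $F(\mathbf x)$ over the sphere $|\mathbf x|=r$.

The following estimate is our main tool. Its proof conjugates the positive operators $H\pm P_i$ by an exponential of local observables. This device is familiar from energy bounds for canonical fields [Glimm and Jaffe (1972), Herbst (1976)]. For general local observables in states of finite energy, Buchholz (1990) proved related square integrability bounds, and Buchholz and Wanzenberg (1992) studied the limits at spacelike infinity. Here we need the precise dependence on $\rho$, together with one sequence $(\delta_k)$ that serves for all sizes at once.

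PROPOSITION 4.1. *Let $d\ge3$, $0<r_0\le1$ and $r_k=2^kr_0$. There are numbers $\delta_k\ge0$, depending on $\Psi$ and $r_0$, such that $\sum_k\delta_k^2<\infty$ and*

$$|\overline F(r)-\overline F(r')|\le\delta_k\sqrt\rho,\qquad r,r'\in[r_k,r_{k+1}],\quad k\ge0, \tag{4.2}$$

*for every $\rho\le r_0/7$ and every test of size $\rho$.*

PROOF. Let $J$ be a finite set of nonnegative integers of the same parity. For each $k\in J$, choose a size $\rho_k\le r_0/7$ and a test of that size. Let $(B_{nk})_n$ be a sequence defining the test, and let $F_k$ be its function (4.1). We first show that

$$\sum_{k\in J}\rho_k^{1-s}\int_{S(r_k)}|\nabla_{\mathbf x}F_k(\mathbf x)|^2\,d\mathbf x\le C, \tag{4.3}$$

where $C$ does not depend on these choices.

Let $e=(1,\pm\mathbf e_i)$, with $\mathbf e_i$ a coordinate vector. Then $U(te)=e^{itQ}$ with $0\le Q\le2H$. A dot will denote the derivative of $t\mapsto B(te)$ at $t=0$. The operator
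$$A_{nk}=\int g^{\rho_k}(y)B_{nk}(y)\,dy$$
is smooth in norm under translations. Both $A_{nk}$ and $\dot A_{nk}$ belong to $\mathcal M_n(O_{7\rho_k})$, and
$$\|A_{nk}\|\le1,\qquad\|\dot A_{nk}\|\le C/\rho_k.$$

Given bounded measurable real functions $c_k$ supported in $S(r_k)$, put

$$V_n=\sum_{k\in J}\int c_k(\mathbf x)A_{nk}(\mathbf x)\,d\mathbf x.$$

Two different shells $S(r_k)$, $k\in J$, are at distance at least $2r_0$, so the operators attached to them commute. Within one shell, $A_{nk}(\mathbf x)$ commutes with $\dot A_{nk}(\mathbf x')$ when $|\mathbf x-\mathbf x'|\ge14\rho_k$. Hence

$$\|[V_n,\dot V_n]\|\le\kappa:=C\sum_{k\in J}\rho_k^{s-1}\|c_k\|_2^2.$$

The unitaries $e^{i\lambda V_n}$ are smooth in norm under translations. They therefore preserve the domain of $Q$, and on that domain

$$e^{-i\lambda V_n}Qe^{i\lambda V_n}=Q+\int_0^\lambda e^{-i\tau V_n}\dot V_ne^{i\tau V_n}\,d\tau.$$

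The integrand differs from $\dot V_n$ by at most $|\tau|\kappa$ in norm, and the left side is positive. With $\Psi_n=[X]_n$, we get

$$0\le\langle\Psi_n,Q\Psi_n\rangle+\lambda\langle\Psi_n,\dot V_n\Psi_n\rangle+\tfrac12\lambda^2\kappa\|\Psi_n\|^2,\qquad\lambda\in\mathbb R.$$

Since $\|\Psi_n\|$ and $\|H\Psi_n\|$ are bounded, this implies $\langle\Psi_n,\dot V_n\Psi_n\rangle^2\le C\kappa$.

The functions $x\mapsto\langle\Psi_n,B_{nk}(x)\Psi_n\rangle$ are bounded and equicontinuous, so they converge locally uniformly along $\mathcal U$. The derivative in $\dot V_n$ can be placed on $g^{\rho_k}$. We may thus pass to the limit and obtain

$$\Big(\sum_{k\in J}\int c_k\,\partial_eF_k\,d\mathbf x\Big)^2\le C\sum_{k\in J}\rho_k^{s-1}\|c_k\|_2^2.$$

Taking $c_k=\rho_k^{1-s}\partial_eF_k$ on $S(r_k)$ gives (4.3) with $\partial_e$ in place of $\nabla_{\mathbf x}$. Each spatial derivative is half the difference of two derivatives $\partial_e$, so (4.3) follows.

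For $r,r'\in[r_k,r_{k+1}]$, radial integration and the Schwarz inequality give

$$\frac{|\overline F_k(r)-\overline F_k(r')|^2}{\rho_k}\le C\,\frac{r_k^{2-s}}{\rho_k}\int_{S(r_k)}|\nabla_{\mathbf x}F_k|^2\le C\rho_k^{1-s}\int_{S(r_k)}|\nabla_{\mathbf x}F_k|^2,$$

because $s\ge2$ and $\rho_k\le r_k$. Define $\delta_k^2$ as the supremum of the left side over $r$, $r'$, the size and the test. These can be chosen independently for different $k$, so (4.3) yields $\sum_{k\in J}\delta_k^2\le C$. Apply this to the even and to the odd integers. □

We next construct a test of whether the field is smaller than a threshold $\eta$ near the origin.

LEMMA 4.1. *Let $\rho,\eta>0$ and $g=g^\rho$, and let $\mu$ be the uniform probability measure on $\{z\in\mathbb R^d:|z|\le2\rho\}$. There is a test $b$ of size $\rho$ such that, for all local polynomials $X$ and $Y$,*

$$\langle[X],(1-b)[X]\rangle\le\eta^{-2}\int\|[g_z\otimes X]\|^2\,\mu(dz) \tag{4.5}$$

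*and*

$$\int\big|\langle b[X],U(z)[g\otimes Y]\rangle\big|^2\,\mu(dz)\le\eta^2\|[X]\|^2\|[Y]\|^2. \tag{4.6}$$

PROOF. Fix $n$, and write $\phi=\bigoplus_j\phi_{nj}$, $D=\bigoplus_jD_{nj}$ and $\mathcal M=\mathcal M_n(O_{5\rho})$. For $|z|\le2\rho$, the support of $g_z$ lies in $O_{5\rho}$. Define an operator $L$ from the span of $\mathcal M'D$ into $L^2(\mu;\mathcal H_n)$ by

$$(LZ\Phi)(z)=Z\phi(g_z)\Phi,\qquad Z\in\mathcal M',\ \Phi\in D.$$

By (R2), every $\Xi$ in this span satisfies

$$\langle(L\Xi)(z),\Phi'\rangle=\langle\Xi,\phi(g_z)\Phi'\rangle,\qquad\Phi'\in D. \tag{4.7}$$

This shows that $L$ is well defined and closable. We denote its closure by $L$ as well. For $\Xi$ in the domain of the closure, (4.7) holds for almost every $z$, simultaneously for all $\Phi'$.

Since $L$ intertwines the unitaries of $\mathcal M'$, the operator $L^*L$ is affiliated with $\mathcal M$. Thus

$$B_n=(1+\eta^{-2}L^*L)^{-1}\in\mathcal M,\qquad0\le B_n\le1.$$

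The spectral theorem gives $1-B_n\le\eta^{-2}L^*L$ and $\|LB_n\|\le\eta$. The first bound is (4.5) on $\mathcal H_n$. Since $U(z)[g\otimes Y]_n=\phi(g_z)U(z)[Y]_n$, relation (4.7) gives

$$\big|\langle B_n[X]_n,U(z)[g\otimes Y]_n\rangle\big|\le\|(LB_n[X]_n)(z)\|\,\|[Y]_n\|$$

for almost every $z$. The second bound therefore yields (4.6) on $\mathcal H_n$.

Let $b$ be the test defined by $(B_n)$. The integrands converge uniformly in $z$ along $\mathcal U$, by Lemma 3.1 in (4.5) and by equicontinuity in (4.6). Both inequalities thus pass to the limit. □

**5. Characterization in three or more dimensions.** We can now prove the limit theorem.

THEOREM 5.1. *Let $d\ge3$. If a negligible array converges to $T$, then $T_m=0$ for every $m\ge3$.*

PROOF. It is enough to show that

$$[f\otimes Y]=0 \tag{5.1}$$

for every $f\in C_c^\infty$ and every local polynomial $Y$. Indeed, for $m\ge3$ this gives
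$$T_m(f_1\otimes\dots\otimes f_m)=\langle[\bar f_1],[f_2\otimes\dots\otimes f_m]\rangle=0.$$

STEP 1. We first replace $f$ by a point mass. By the spectrum condition, there is $w\in\mathcal S(\mathbb R^d)$ such that $e^{-H}=\int w(x)U(x)\,dx$ on $\mathcal K$. For $y\in\mathbb R^d$, define $Z^y\in\mathcal A_+$, degree by degree, by

$$Z^y(x_1,\dots,x_{m+1})=w(x_1-y)\,Y_m(x_2-x_1+y,\dots,x_{m+1}-x_1+y).$$

These are Schwartz functions that depend continuously on $y$. Put $\Theta(Y)=[Z^0]$. A change of variables gives

$$e^{-H}[f\otimes Y]=\int f(y)[Z^y]\,dy,\qquad[Z^y]=U(y)\Theta(Y_{-y}). \tag{5.2}$$

Since $e^{-H}$ is injective, (5.1) follows if $\Theta(Y)=0$ for all $Y$. Suppose, to the contrary, that $\Theta=\Theta(Y)\ne0$ for some $Y$.

For $0<\rho\le1$ and $g=g^\rho$, let

$$\xi_\rho=\int g(z)U(z)[g\otimes Y]\,dz.$$

By (5.2) and the strong continuity of $U$,

$$e^{-H}\xi_\rho\to\Theta\qquad\text{as }\rho\to0. \tag{5.3}$$

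Since the $T_m$ are tempered, there is $N\ge0$ such that

$$\|\xi_\rho\|+\|[g\otimes g]\|\le C\rho^{-N}. \tag{5.4}$$

STEP 2. We now choose the state and the tests. Take a local polynomial $X$ such that $\Psi=[X]$ is a unit vector within distance $1/4$ of $\Theta/\|\Theta\|$. Choose $r_0\in(0,1]$ so that

$$\|U(x)\Psi-\Psi\|\le1/8\qquad\text{for }|x|\le2r_0. \tag{5.5}$$

Let $(\delta_k)$ be given by Proposition 4.1. By Hardy's inequality,

$$\sum_{K\ge1}\Big(\frac1K\sum_{k=0}^K\delta_k\Big)^2<\infty.$$

Since $\sum_{K\ge2}1/(K\log K)=\infty$, there is a sequence of integers $K\to\infty$ along which

$$\Big(\frac{\log K}K\Big)^{1/2}\sum_{k=0}^K\delta_k\to0. \tag{5.6}$$

All limits below are taken along this sequence. Set

$$\rho=32(N+1)\frac{\log K}K,\qquad\eta=2^{-K/8}.$$

For large $K$, we have $\rho\le r_0/7$, $\rho^{-N}\le K^N$ and $\eta^{\rho/2}\le K^{-N-1}$. Let $b$ be the test of Lemma 4.1 for these parameters, and let $F$ be its function (4.1). By (4.2) and (5.6),

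$$\sup_{r_0\le r\le r_{K+1}}|\overline F(r)-\overline F(r_0)|\le\sqrt\rho\sum_{k=0}^K\delta_k\to0. \tag{5.7}$$

STEP 3. We show that $\overline F(r_0)$ stays away from $1$. The function

$$q(\zeta)=\langle b\Psi,e^{i\zeta H}\xi_\rho\rangle$$

is holomorphic in the upper half-plane, continuous on its closure, and bounded by $C\rho^{-N}$. For real $t$ with $|t|\le\rho$,

$$q(t)=\int g(z^0-t,\mathbf z)\,\langle b\Psi,U(z)[g\otimes Y]\rangle\,dz.$$

The density in this integral is supported in $\{|z|\le2\rho\}$ and bounded by $C\rho^{-d}$. Hence (4.6) gives $|q(t)|\le C\eta$.

The harmonic measure of $[-\rho,\rho]$ at the point $i$ is $(2/\pi)\arctan\rho\ge\rho/2$. Since $\log|q|$ is subharmonic and bounded above,

$$|\langle b\Psi,e^{-H}\xi_\rho\rangle|=|q(i)|\le C\eta^{\rho/2}\rho^{-N}\le C/K.$$

By (5.3), $\langle b\Psi,\Theta\rangle\to0$. The choice of $\Psi$ then gives $\langle\Psi,b\Psi\rangle\le1/4+o(1)$, and (5.5) implies

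$$\overline F(r_0)\le\tfrac12+o(1). \tag{5.8}$$

STEP 4. Finally, we show that $\overline F$ is close to $1$ far from the origin. Applying (4.5) to the translates of $X$ yields

$$0\le1-F(\mathbf x)\le\eta^{-2}\iint g(y)\,\|[g_{\mathbf x+y+z}\otimes X]\|^2\,\mu(dz)\,dy.$$

Each function $g_{y+z}$ occurring here is supported in the ball of radius $4\rho\le1$. By Lemma 3.2 and (5.4), the average of $1-F$ over $S(r_K)$ is at most

$$C\eta^{-2}r_K^{-1/2}\rho^{-N}\le C\,2^{K/4}\,2^{-K/2}K^N\to0.$$

Hence $\overline F(r)\ge1-o(1)$ for some $r\in[r_K,r_{K+1}]$. This contradicts (5.7) and (5.8). □

COROLLARY 5.1. *Let $\phi$ be an infinitely divisible Wightman field in dimension $d\ge3$. If infinitely many of its roots are regular, then $\phi$ is a generalized free field. This is the case, in particular, if $\phi$ satisfies (1.3).*

PROOF. Subtract the one-point function. For each $n$ such that $\phi_n$ is regular, form a row of $n$ copies of $\phi_n$. The array is negligible, since $\|\phi_n(f)\Omega\|^2=W_2^T(\bar f\otimes f)/n$, and it converges to $W^T$. Apply Theorem 5.1 and Proposition 2.1. □

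REMARK 5.1. Lorentz covariance was not used in Sections 3–5. The cluster property, on the other hand, cannot be omitted. By (A.1), the sum of a Poisson number of independent free fields is infinitely divisible and is not generalized free, in any dimension. Its vacuum is degenerate.

**6. Examples in two dimensions.** Let $d=2$, and use the coordinates $u=x^0-x^1$ and $v=x^0+x^1$. A vector is spacelike exactly when $uv<0$. Fix an even, nonnegative function $h\in C_c^\infty(-\frac12,\frac12)$ with $h(0)>0$.

Call $k\in[-\frac12,\frac12]^m$ *neutral* if $\sum_jk_j=0$. On the neutral vectors, consider the finite measure

$$\nu_m(dk)=h(k_1)\cdots h(k_m)\,dk_1\cdots dk_{m-1},$$

where $\nu_1$ is the mass $h(0)$ at the origin. For $\varepsilon>0$, let

$$G_\varepsilon(k,x)=\prod_{j<l}\big(\varepsilon+i(u_j-u_l)\big)^{k_jk_l}\big(\varepsilon+i(v_j-v_l)\big)^{k_jk_l},$$

with principal branches. Let $G_0$ be the limit as $\varepsilon\downarrow0$, which exists for almost every $x$. The precise meaning of (1.4) is

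$$T_m(x_1,\dots,x_m)=\int G_0(k,x)\,\nu_m(dk). \tag{6.1}$$

The functions $G_0$ are the well-known vacuum expectations of Wick exponentials of the massless free field [Wightman (1967)]. Here we use their integrals as *truncated* functions. As the proof shows, the result is a Poisson superposition of functions of independent massless fields, whose additive constants are distributed according to Lebesgue measure.

THEOREM 6.1. *For every $t>0$, the functions $tT_m$ are the truncated functions of a Wightman field on $\mathbb R^2$ with a unique vacuum. This field is infinitely divisible, satisfies (1.3) and is not a generalized free field.*

PROOF. We use the estimates of Lemma 6.1 below. By part (b) of that lemma, $T_m$ is a tempered distribution. Part (b) and Vitali's convergence theorem also give

$$T_m^\varepsilon:=\int G_\varepsilon(k,\cdot)\,\nu_m(dk)\to T_m\qquad\text{in }\mathcal S'\text{ as }\varepsilon\downarrow0. \tag{6.2}$$

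STEP 1. We begin with positivity and the spectrum condition. Fix $\varepsilon,\delta>0$. In the Hilbert space $L^2((\delta,\infty),dp/p)\otimes\mathbb C^2$, let

$$\xi_x(p)=e^{-\varepsilon p/2}(e^{ipu},e^{ipv}).$$

The self-adjoint field $\chi(x)=a(\xi_x)+a^*(\xi_x)$ on the symmetric Fock space is translation covariant, with spectrum in the forward cone. The Weyl relations give

$$\langle\Omega,e^{ik_1\chi(x_1)}\cdots e^{ik_m\chi(x_m)}\Omega\rangle=\exp\Big\{-\tfrac12\|\xi_0\|^2\sum_jk_j^2-\sum_{j<l}k_jk_l\langle\xi_{x_j},\xi_{x_l}\rangle\Big\}. \tag{6.3}$$

For neutral $k$, the exponent equals $-\sum_{j<l}k_jk_l(\langle\xi_{x_j},\xi_{x_l}\rangle-\|\xi_0\|^2)$. Moreover,

$$\int_0^\infty\big(e^{-(\varepsilon+iu)p}-e^{-\varepsilon p}\big)\frac{dp}p=-\log\frac{\varepsilon+iu}\varepsilon.$$

Hence, for neutral $k$, (6.3) converges to $\varepsilon^{\sum k_j^2}G_\varepsilon(k,x)$ as $\delta\downarrow0$. Its modulus is at most $1$ throughout.

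For $c\in\mathbb R$, define

$$A_c(x)=\int h(k)\,\varepsilon^{-k^2}e^{ik(c+\chi(x))}\,dk.$$

These operators are bounded, and they are self-adjoint because $h$ is real and even. Their vacuum expectations $\omega_{c,m}$ form a positive, translation invariant functional $\omega_c$ that satisfies the spectrum condition. The $k$-derivatives of (6.3) are bounded uniformly in $x$, so $\omega_{c,m}(x)$ decays rapidly in $c$, uniformly in $x$. By Fourier inversion and bounded convergence,

$$\lim_{\delta\downarrow0}\frac1{2\pi}\int_{\mathbb R}\omega_{c,m}\,dc=T^\varepsilon_m\qquad\text{in }\mathcal S'. \tag{6.4}$$

Apply (A.1) to $(2L)^{-1}\int_{-L}^L\omega_c\,dc$, with Poisson mean $tL/\pi$. We obtain a positive functional that satisfies the spectrum condition and has truncated functions $(t/2\pi)\int_{-L}^L\omega_{c,m}\,dc$. Now let $L\to\infty$, then $\delta\downarrow0$, and then $\varepsilon\downarrow0$. By (6.4), (6.2) and (1.2), the functional with truncated functions $tT_m$ is positive and satisfies the spectrum condition.

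STEP 2. We turn to covariance and locality. Writing $u=u_j-u_l$ and $v=v_j-v_l$, the factor of $G_0$ for the pair $j<l$ is

$$|uv|^{k_jk_l}\exp\{i\pi k_jk_l(\operatorname{sgn}u+\operatorname{sgn}v)/2\}.$$

It is invariant under translations and under the boosts $(u,v)\mapsto(\lambda u,v/\lambda)$, $\lambda>0$. When $x_j-x_l$ is spacelike, the phase equals $1$ and the factor is symmetric in $j$ and $l$. Since $\nu_m$ is permutation invariant, $T_m$ is unchanged when two adjacent, spacelike separated arguments are exchanged.

STEP 3. Next we verify the cluster property. Let $x_1,\dots,x_m$ range over a compact set, fix $1\le l<m$, and translate $x_{l+1},\dots,x_m$ by $\lambda y$, where $y$ is spacelike. Put $q=k_1+\dots+k_l$. By neutrality, the product of the factors of $G_0$ that connect the two groups has modulus asymptotic to

$$|\lambda^2u(y)v(y)|^{-q^2},\qquad\lambda\to\infty.$$

This tends to zero unless $q=0$, and $\{q=0\}$ is a $\nu_m$-null set.

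For large $\lambda$, the two groups are at distance at least $2$ in both coordinates. The bound of Lemma 6.1(a) then factors over the two groups, so it is integrable and independent of $\lambda$. Dominated convergence proves the cluster property.

STEP 4. By the reconstruction theorem, we now have a Wightman field for every $t>0$. Its $n$th root is the field with parameter $t/n$. It is not generalized free, because $T_4>0$ at mutually spacelike points.

For real $f\in C_c^\infty$, parts (a) and (c) of Lemma 6.1 give

$$|T_m(f^{\otimes m})|\le C^m(m!)^{1/2}.$$

The moment generating series $\exp\{t\sum_mT_m(f^{\otimes m})z^m/m!\}$ therefore converges near $z=0$. Hence $|W_m(f^{\otimes m})|\le C^mm!$, which implies (1.3). □

It remains to prove the estimates used above. Part (a) is the electrostatic inequality of Onsager (1939). Junnila, Saksman and Webb (2020) use it in a similar way to bound moments of imaginary exponentials. For distinct real numbers $u_1,\dots,u_m$, let $\ell_1,\dots,\ell_{m-1}$ be the gaps between consecutive points in increasing order, and set

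$$\Lambda(u)=\prod_{j=1}^{m-1}\max(1,2/\ell_j)^{1/4}.$$

LEMMA 6.1. *Let $k$ be neutral.*

(a) *We have $\prod_{j<l}|u_j-u_l|^{k_jk_l}\le\Lambda(u)$, and hence $|G_0(k,x)|\le\Lambda(u)\Lambda(v)$.*

(b) *The integral of $|G_\varepsilon(k,\cdot)|^2$ over a unit cube is bounded by a constant that depends only on $m$, for all $\varepsilon\ge0$.*

(c) *For every bounded interval $I$, there is $C$ such that $\int_{I^m}\Lambda(u)\,du\le C^m(m!)^{1/4}$ for all $m$.*

PROOF. Regard the $u_j$ as points of the complex plane. Let $a_j$ be the smaller of $1$ and half the distance from $u_j$ to the nearest other point. Spread the charge $k_j$ uniformly on the circle of radius $a_j$ about $u_j$. The resulting signed measure has total mass zero, so its logarithmic energy is nonnegative. Since the open discs are disjoint, this says that

$$-2\sum_{j<l}k_jk_l\log|u_j-u_l|-\sum_jk_j^2\log a_j\ge0.$$

The product in (a) is thus at most $\prod_ja_j^{-1/8}$. Each gap is adjacent to two points, so this is at most $\Lambda(u)$.

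For (b), note that

$$\Lambda(u)^2\le\sum_\sigma\prod_{j=1}^{m-1}\max\big(1,2/|u_{\sigma(j+1)}-u_{\sigma(j)}|\big)^{1/2},$$

where the sum is over permutations. Integrating one variable at a time shows that $\Lambda^2$ has uniformly bounded integrals over unit cubes. This settles the case $\varepsilon=0$.

For $\varepsilon>0$, let $\tau=(\tau_1,\dots,\tau_m)$ consist of independent standard Cauchy variables. For real $z$ and $j\ne l$,
$$\log|\varepsilon+iz|=E\log|z+\varepsilon(\tau_j-\tau_l)/2|.$$
Jensen's inequality and (a) therefore give

$$\prod_{j<l}|\varepsilon+i(u_j-u_l)|^{2k_jk_l}\le E\,\Lambda(u+\varepsilon\tau/2)^2.$$

The right side is an average of translates of $\Lambda^2$. The same bound holds for $v$, and (b) follows.

For (c), we may assume that $I$ has length $L\ge2$, so that $\Lambda(u)\le\prod_j(L/\ell_j)^{1/4}$ on $I^m$. Dirichlet's integral and Stirling's formula give

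$$\int_{I^m}\Lambda(u)\,du\le m!\,L^m\,\frac{\Gamma(3/4)^{m-1}}{\Gamma(2+3(m-1)/4)}\le C^m(m!)^{1/4}.\qquad\square$$

Corollary 5.1, Theorem 6.1 and Proposition 2.1 together give the answer announced in the Introduction.

THEOREM 6.2. *For $d\ge2$, the following statements are equivalent.*

1. *Every infinitely divisible Wightman field on $\mathbb R^d$ with regular roots is a generalized free field.*
2. *Every infinitely divisible Wightman field on $\mathbb R^d$ that satisfies (1.3) is a generalized free field.*
3. *The dimension $d$ is at least $3$.*

## APPENDIX A

**Wightman functionals.** We collect here the notation and standard facts used above; see Streater and Wightman (1964). Inner products are linear in the second argument.

The *Borchers algebra* is $\mathcal A=\mathbb C\oplus\mathcal A_+$, where $\mathcal A_+$ is the algebraic direct sum of the spaces $\mathcal S(\mathbb R^{dm})$, $m\ge1$. Its product is the tensor product, and its involution is $(f_1\otimes\dots\otimes f_m)^*=\bar f_m\otimes\dots\otimes\bar f_1$. We abbreviate $X^*\otimes Y$ to $X^*Y$. The translate $X_x$ is obtained by subtracting $x$ from every argument.

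A *local polynomial* is a finite linear combination of monomials $f_1\otimes\dots\otimes f_m$ with $m\ge1$ and $f_j\in C_c^\infty(\mathbb R^d)$. Local polynomials are dense in $\mathcal A_+$. A field extends to $\mathcal A$ by $\phi(f_1\otimes\dots\otimes f_m)=\phi(f_1)\cdots\phi(f_m)$, and its *Wightman functional* is $W(X)=\langle\Omega,\phi(X)\Omega\rangle$.

The reconstruction theorem states that a normalized functional $W$ with tempered components comes from a Wightman field if and only if it is positive, Poincaré invariant and local, and satisfies the spectrum condition and the cluster property. Invariance and locality may be checked on the truncated functions. The cluster property is equivalent to
$$W^T(X\otimes Y_{\lambda y})\to0\qquad\text{as }\lambda\to\infty,$$
for all local polynomials $X,Y$ and all spacelike $y$. It implies that every vector invariant under spatial translations is a multiple of $\Omega$. The Reeh–Schlieder theorem states that $\Omega$ is cyclic for the fields supported in any nonempty open set.

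Finally, let $\omega$ be any normalized positive functional on $\mathcal A$. The independent sum of $N$ copies of $\omega$ is positive and has $m$-point function

$$\sum_\pi N(N-1)\cdots(N-|\pi|+1)\prod_{I\in\pi}\omega_{|I|}(x_I).$$

Averaging over a Poisson variable $N$ with mean $\lambda$ gives the positive functional with $m$-point function

$$\sum_\pi\prod_{I\in\pi}\lambda\,\omega_{|I|}(x_I). \tag{A.1}$$

Its truncated functions are $\lambda\omega_m$. It inherits invariance, locality and the spectrum condition from $\omega$ whenever $\omega$ has these properties.
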